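\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{L\text{emma}}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\renewcommand\P{\mathbb{P}}
\newcommand\ol{\overline}
\newcommand\eps{\varepsilon}
\newcommand\qmin{q_{\min}}
\newcommand\qgen{q_{\mathrm{gen}}}
\DeclareMathOperator\re{Re}

\begin{document}
\title{Typical Subranks of Large Real Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the typical subranks of real $n_1\times n_2\times n_3$ tensors with the generic subrank over the complex numbers. If the shortest side is at most one fifth of $n_1+n_2+n_3$, we show that every typical subrank is asymptotic to the generic one. In all other large formats, every typical subrank is at least $0.987$ times the generic one. For $n\times n\times n$ tensors, this raises the lower bound from $\sqrt n$ to $1.709\sqrt n$, against an upper bound of $\sqrt{3n}\approx 1.732\sqrt n$. We deduce these results from the existence of large zero blocks in every real tensor. To find such blocks, we locate nonzero terms of an Euler class by maximizing Heron's quadratic form on tori.
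\end{abstract}

\maketitle

\section*{Introduction}
A bilinear map can be measured by the number of scalar multiplications needed to evaluate it, or by the number of independent scalar multiplications that it can perform. The first number is its rank. The second, introduced by Strassen \cite{Str} in his work on matrix multiplication, is its \textbf{subrank}.

We view a real tensor $T$ of format $n_1\times n_2\times n_3$ as a trilinear form on $\R^{n_1}\times\R^{n_2}\times\R^{n_3}$, and we order the sides so that $n_1\leq n_2\leq n_3$. Given $r$-tuples $a$, $b$, $c$ of vectors in the three spaces, we call the $r\times r\times r$ array
\[
T[a,b,c] = \bigl(T(a_i,b_j,c_k)\bigr)_{1\leq i,j,k\leq r}
\]
a \textbf{restriction} of $T$. The subrank of $T$ is the largest $r$ for which some restriction has ones on the diagonal $i=j=k$ and zeros elsewhere.

Over $\C$, the subrank is constant on a dense open set of tensors, and this value $\qgen$ is the \textbf{generic} subrank. Over $\R$, a subrank is \textbf{typical} if it occurs on a nonempty Euclidean open set. There can be more than one typical subrank, and we write $\qmin$ for the smallest.

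The question in this paper is how far $\qmin$ can fall below $\qgen$ in large formats. We first recall what is known.

Derksen, Makam, and Zuiddam \cite{DMZ} found the order of growth of the generic subrank. Pielasa, \v{S}afr\'anek, and Shatsila \cite{PSS} computed its exact value:
\begin{equation}\label{eqn:gen}
\qgen=\min\bigl\{n_1,\ \lfloor\sqrt{n_1+n_2+n_3-2}\rfloor\bigr\}.
\end{equation}

The study of typical subranks was begun by Biaggi, Draisma, and Eggleston \cite{BDE}. They proved that the typical subranks are exactly the integers $q$ with
\begin{equation}\label{eqn:BDE}
\qmin\leq q\leq \qgen,
\end{equation}
and they computed $\qmin$ in several small formats. They also observed that a tensor whose slices span all $r\times r$ matrices has subrank $r$. Applied to a general tensor, this gives
\begin{equation}\label{eqn:lin}
\qmin\geq\min\bigl\{n_1,\ \lfloor\sqrt{n_3}\rfloor\bigr\},
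\end{equation}
which is the best general lower bound that we know of. For cubic formats, it falls short of \eqref{eqn:gen} by a factor of $\sqrt3$. The reason is that \eqref{eqn:lin} solves linear equations for one of the tuples $a,b,c$. To approach \eqref{eqn:gen}, one has to find real solutions of trilinear equations in all three.

Our main result, Theorem \ref{Thm:sharp}, settles the question asymptotically when the shortest side is at most one fifth of the sum of the sides:
\begin{equation}\label{eqn:sharp}
\qmin=(1-o(1))\,\qgen\qquad\text{if}\quad 4n_1\leq n_2+n_3.
\end{equation}
Here $\qgen\to\infty$, and the error term is uniform in the format.

Our second result, Theorem \ref{Thm:all}, holds for all formats:
\begin{equation}\label{eqn:all}
\qmin\geq\bigl(\sqrt{38/39}-o(1)\bigr)\,\qgen .
\end{equation}
So the constant $1/\sqrt3\approx0.577$ improves to $0.987$. We do not prove that it can be replaced by $1$. In particular, a gap of about $1.3$ percent remains for cubic formats, see Remark \ref{Rem:gap}.

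Our third result is an explicit bound. It shows that the number of typical subranks stays bounded when $n_1=O(\sqrt{n_2+n_3})$, see Corollary \ref{Cor:explicit}.

All three results come from a statement about \emph{every} real tensor, namely that it vanishes on a product of three large subspaces. For such vanishing problems over algebraically closed fields, see Chen, Xu, and Ye \cite{CXY}. Characteristic classes are an established tool for finding real linear spaces on hypersurfaces, see Dol'nikov-Karasev \cite{DK}, Okonek-Teleman \cite{OT}, and Finashin-Kharlamov \cite{FK}. In our case, the Euler class is a polynomial with coefficients of both signs in a growing number of variables, and the task is to rule out cancellation. We do this by studying its maximal modulus on a torus. For a fixed number of variables, this is a familiar way to estimate coefficients, see \cite{PW}, and it is applied to Euler numbers in \cite{FK}. Proposition \ref{Prop:torus} reduces our problem to inequalities in at most five variables.

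\section{Bounds from Zero Blocks}\label{sec:zero}
A \textbf{zero block} of size $r$ of a real tensor $T$ is a triple of $r$-dimensional real subspaces $A,B,C$ such that $T$ vanishes on $A\times B\times C$. Let $z=z(n_1,n_2,n_3)$ be the largest $r$ such that every real tensor of the given format has a zero block of size $r$. In this section, we show that $z$ is a lower bound for the typical subranks, and we bound $z$ in terms of the monomials of one polynomial.

The first step combines the open mapping theorem with scaling. Buczy\'nski and Micha{\l}ek \cite{BM} use regular decompositions of zero in a similar spirit to bound the maximal tensor rank.

\begin{Prop}\label{Prop:subrank}
Almost every real tensor of format $n_1\times n_2\times n_3$ has every real $z\times z\times z$ tensor as a restriction. In particular, $z\leq\qmin\leq\qgen$.
\end{Prop}

\begin{proof}
Let $\Omega$ be the open set of triples $(a,b,c)$ of linearly independent $z$-tuples. For each point of $\Omega$, the map $T\mapsto T[a,b,c]$ is linear and surjective. So $(T,a,b,c)\mapsto T[a,b,c]$ is a submersion. By the Transversality Theorem \cite[Chapter 2, \S3]{GP}, for almost every $T$, zero is a regular value of the map $(a,b,c)\mapsto T[a,b,c]$ on $\Omega$. This value is attained by the definition of $z$, so the image contains a neighbourhood of zero. The image is closed under multiplication by nonzero scalars, hence it is the whole space.

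It follows that the tensors of subrank less than $z$ have measure zero, so $z\leq\qmin$. The other inequality is part of \eqref{eqn:BDE}.
\end{proof}

We will work with \textbf{Heron's form}
\[
H(u,v,w)=u^2+v^2+w^2-2uv-2vw-2wu,
\]
which satisfies
\[
H(\alpha^2,\beta^2,\gamma^2)=(\alpha+\beta+\gamma)(\alpha-\beta+\gamma)(\alpha+\beta-\gamma)(\alpha-\beta-\gamma).
\]
For three groups of $m$ variables $u_i,v_j,w_k$, we set
\[
E_m=\Delta(u)\Delta(v)\Delta(w)\prod_{i,j,k=1}^m H(u_i,v_j,w_k),
\qquad \Delta(u)=\prod_{i<i'}(u_i-u_{i'}).
\]
By a monomial of a polynomial, we always mean one with nonzero coefficient.

\begin{Prop}\label{Prop:euler}
Suppose that $E_m$ has a monomial in which the exponents of all $u_i$, all $v_j$, and all $w_k$ are at most $n_1/2-1$, $n_2/2-1$, and $n_3/2-1$, respectively. Then $z\geq 2m$.
\end{Prop}

\begin{proof}
Extend a given real tensor $T$ to a complex trilinear form. On the manifold
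\[
M=(\C\P^{n_1-1})^m\times(\C\P^{n_2-1})^m\times(\C\P^{n_3-1})^m
\]
with points $([a_i],[b_j],[c_k])$, consider the equations
\begin{equation}\label{eqn:orth}
a_i\cdot a_{i'}=0\quad(i\leq i'),\qquad a_i\cdot\ol{a_{i'}}=0\quad(i<i'),
\end{equation}
where the dot is the standard bilinear form. We add the same equations for $b$ and $c$, and for all $i,j,k$ the equations
\begin{equation}\label{eqn:four}
T(a_i,b_j,c_k)=T(a_i,\ol{b_j},c_k)=T(a_i,b_j,\ol{c_k})=T(a_i,\ol{b_j},\ol{c_k})=0.
\end{equation}
The cohomology ring of $M$ is $\Z[\alpha_i,\beta_j,\gamma_k]/(\alpha_i^{n_1},\beta_j^{n_2},\gamma_k^{n_3})$, where the generators are the hyperplane classes. Each equation is the vanishing of a continuous section of a complex line bundle. An occurrence of $a_i$ contributes $\alpha_i$ to its first Chern class, and an occurrence of $\ol{a_i}$ contributes $-\alpha_i$. The same holds for $b$ and $c$. So the direct sum of these line bundles has Euler class
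\[
8^m\prod_{i=1}^m\alpha_i\beta_i\gamma_i\cdot E_m(\alpha^2,\beta^2,\gamma^2),
\]
which is nonzero by assumption. Therefore, the equations have a common solution.

By \eqref{eqn:orth}, the nonzero vectors $a_1,\ol{a_1},\ldots,a_m,\ol{a_m}$ are pairwise orthogonal for the Hermitian inner product. Their span is stable under conjugation, so it is the complexification of a real subspace $A$ of dimension $2m$. We define $B$ and $C$ in the same way. The equations \eqref{eqn:four} and their conjugates say that $T$ vanishes on $A\times B\times C$.
\end{proof}

Setting $u=0$ turns $H$ into the square $(v-w)^2$, for which we can control all signs. This gives a first improvement of \eqref{eqn:lin}.

\begin{Thm}\label{Thm:explicit}
If $r$ is a positive even integer with $r\leq n_1$ and $r^2+3r\leq n_2+n_3$, then $z\geq r$.
\end{Thm}

\begin{proof}
Let $r=2m$. The positive integers $\lfloor n_2/r\rfloor$ and $\lfloor n_3/r\rfloor$ have sum greater than $(n_2+n_3)/r-2\geq r+1$. So we can write $r=d+e$ with integers $d,e\geq0$ such that $(d+1)r\leq n_2$ and $(e+1)r\leq n_3$.

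After replacing $w$ by $-w$, the part of $E_m$ of lowest degree in $u$ is
\[
\pm\Delta(u)\Delta(v)\Delta(w)\prod_{j,k}(v_j+w_k)^{r}.
\]
By the dual Cauchy identity \cite[I.4]{Mac}, $\prod_{j,k}(v_j+w_k)$ is a sum of products $s_\lambda(v)s_\mu(w)$ of Schur polynomials. Two of the summands are $(v_1\cdots v_m)^m$ and $(w_1\cdots w_m)^m$. Littlewood-Richardson coefficients are nonnegative, so the Schur expansion of the $r$-th power contains $(v_1\cdots v_m)^{dm}(w_1\cdots w_m)^{em}$ with positive coefficient. Multiplication by $\Delta(v)\Delta(w)$ turns distinct products of Schur polynomials into products of alternants with no monomials in common. Thus $E_m$ has a monomial whose largest exponents in the three groups are $m-1$, $(d+1)m-1$, and $(e+1)m-1$. Now apply Proposition \ref{Prop:euler}.
\end{proof}

\begin{Cor}\label{Cor:explicit}
In every format, $z\geq\min\{n_1,\sqrt{n_2+n_3}\}-4$ and
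\[
\qgen-\qmin\leq 4+\frac{n_1}{2\sqrt{n_2+n_3}}.
\]
\end{Cor}

\begin{proof}
Let $r$ be the largest even integer not exceeding $\min\{n_1,\sqrt{n_2+n_3}-3/2\}$. The first claim is trivial if $r\leq 0$, and otherwise follows from Theorem \ref{Thm:explicit}. The second follows from Proposition \ref{Prop:subrank}, formula \eqref{eqn:gen}, and the concavity of the square root.
\end{proof}

We cannot hope for $\qmin=\qgen$ in all large formats. The following example applies the obstruction by rank one slices from \cite{BDE} to a classical nonsingular bilinear map.

\begin{Exm}
Let $r$ be even and consider the format $r\times r\times(r^2-2r+2)$, in which $\qgen=r$. Multiplication of complex polynomials of degree less than $r/2$ defines a linear map $\R^r\otimes\R^r\to\R^{2r-2}$ whose kernel contains no matrix of rank one. Let $T$ be a tensor whose slices are linearly independent elements of this kernel. Then $T(\cdot,\cdot,c)$ has rank at least two for every unit vector $c$, and the same holds for all nearby tensors. A tensor of subrank $r$ has a slice $T(\cdot,\cdot,c)$ of rank one. So $\qmin<r$.
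\end{Exm}

\section{Typical Versus Generic Subrank for Unbalanced Formats}\label{sec:sharp}
Theorem \ref{Thm:explicit} gains nothing from the size of $n_1$ once $n_1\geq r$. The aim of this section is to make full use of all three sides.

\begin{Thm}\label{Thm:sharp}
For every $\eps>0$, there is a number $q_0$ such that
\[
(1-\eps)\,\qgen\leq z\leq\qmin\leq\qgen
\]
in every format with $4n_1\leq n_2+n_3$ and $\qgen\geq q_0$.
\end{Thm}

We prepare the proof with a criterion for the existence of suitable monomials of $E_m$ and two inequalities for Heron's form.

\begin{Def}
A triple $\theta=(\theta_1,\theta_2,\theta_3)$ of nonnegative numbers is admissible if the following holds for every $\delta>0$ and all sufficiently large $r$: whenever $n_t\geq(\theta_t+\delta)r^2$ for $t=1,2,3$, every real $n_1\times n_2\times n_3$ tensor has a zero block of size $r$.
\end{Def}

The set of admissible triples is closed, and a triple stays admissible if we increase its entries. We denote the halved logarithmic derivatives of $H$ by
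\[
h_1=\frac{u(u-v-w)}{H},\qquad h_2=\frac{v(v-u-w)}{H},\qquad h_3=\frac{w(w-u-v)}{H}.
\]
They add up to $1$.

\begin{Prop}\label{Prop:torus}
Let $\pi_1,\ldots,\pi_d$ be positive rational numbers with sum $1$, and define
\[
F(\xi)=\prod_{l=1}^d|H(\xi_l,\xi_{d+1},\xi_{d+2})|^{\pi_l},\qquad \xi\in\C^{d+2}.
\]
Let $p\in\R^{d+2}$ satisfy $p_{d+1}p_{d+2}\neq0$ and $F(p)>0$. Suppose that $p$ maximizes $F$ on the torus $\T=\{\xi\colon|\xi_l|=|p_l|\text{ for all }l\}$. Write $p^{(l)}=(p_l,p_{d+1},p_{d+2})$, and suppose that the numbers
\[
\theta_1=\max_{l\leq d} h_1(p^{(l)}),\qquad
\theta_2=\sum_{l=1}^d\pi_lh_2(p^{(l)}),\qquad
\theta_3=\sum_{l=1}^d\pi_lh_3(p^{(l)})
\]
are nonnegative. Then $\theta$ is admissible.
\end{Prop}

\begin{proof}
Fix a rational number $\eps\in(0,1/2)$. Put $\pi_{d+1}=\pi_{d+2}=1$ and $L=\{l\colon p_l\neq0\}$. Let $\sigma_l=2\theta_1$ for $l\leq d$, and let $\sigma_{d+1}=2\theta_2$ and $\sigma_{d+2}=2\theta_3$. Implied constants may depend on these data.

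We first make the maximum unique. The continuous function
\[
G(\xi)=F(\xi)\prod_{l\in L}|\xi_l+p_l|^{\eps\pi_l}
\]
attains its maximum on $\T$ only at $p$. For $\rho\in\R^L$, let $e^\rho\xi$ be the point obtained by multiplying $\xi_l$ by $e^{\rho_l}$ for each $l\in L$. We claim that there is an $\eta>0$ such that
\begin{equation}\label{eqn:growth}
G(e^\rho\xi)\leq G(p)\exp\Bigl(\sum_{l\in L}\pi_l(\sigma_l+\eps)\rho_l\Bigr)
\qquad\text{for all }\xi\in\T,\ \rho\in[0,\eta]^L .
\end{equation}
Indeed, $\log G(e^\rho\xi)$ is smooth near $(\rho,\xi)=(0,p)$, and its derivative in $\rho_l$ at that point is at most $\pi_l(\sigma_l+\eps/2)$. For small $\eta$, integration from $0$ to $\rho$ gives \eqref{eqn:growth} on an open neighbourhood of $p$ in $\T$. On the compact complement of this neighbourhood, we have $G(e^\rho\xi)\leq G(p)$ after decreasing $\eta$. This proves the claim.

Now let $m$ be a large multiple of the denominators of $\eps,\pi_1,\ldots,\pi_d$. Divide the variables $u_1,\ldots,u_m$ into classes $B_1,\ldots,B_d$ of sizes $\pi_lm$. Let $B_{d+1}$ consist of the $v_j$, and $B_{d+2}$ of the $w_k$. For a variable $x\in B_l$, write $p_x=p_l$ and $\sigma_x=\sigma_l$. We call $x$ \emph{active} if $p_x\neq0$ and \emph{frozen} otherwise. Let $P$ be the product $\prod_{i,j,k}H(u_i,v_j,w_k)$ with the frozen variables set to zero. Let $D$ be the product of the Vandermonde polynomials of the active $u_i$, of the $v_j$, and of the $w_k$. We study the polynomial
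\[
f=DPR=\sum_\kappa c_\kappa\prod_{x\text{ active}} x^{\kappa_x},\qquad R=\prod_{x\text{ active}}(x+p_x)^{\eps m^2}.
\]
By counting the occurrences of each factor, we see that $|PR|$ is the geometric mean of $G(x_1,\ldots,x_{d+2})^{m^3}$ over all choices of $x_l\in B_l$, with frozen variables read as zero.

Call an active variable $x$ \emph{bad} for an exponent vector $\kappa$ if $\kappa_x>(\sigma_x+2\eps)m^2$. Let $S$ be the set of bad variables. Consider the torus given by $|x|=e^\eta|p_x|$ for $x\in S$ and $|x|=|p_x|$ for the other active variables. On this torus, \eqref{eqn:growth} and $|D|\leq e^{O(m^2)}$ give
\[
|f|\leq G(p)^{m^3}\exp\Bigl(\eta m^2\sum_{x\in S}(\sigma_x+\eps)+O(m^2)\Bigr).
\]
If $|S|\geq\eps m$, then Cauchy's inequality yields
\[
|c_\kappa|\prod_{x\text{ active}}|p_x|^{\kappa_x}\leq G(p)^{m^3}\exp\bigl(-\eta\eps^2m^3+O(m^2)\bigr).
\]
Suppose that every monomial of $f$ has at least $\eps m$ bad variables. There are only $e^{O(m\log m)}$ monomials, so
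\begin{equation}\label{eqn:small}
|f|\leq G(p)^{m^3}\exp\bigl(-\eta\eps^2m^3+O(m^2)\bigr)\qquad\text{whenever all }|x|=|p_x|.
\end{equation}
On the other hand, number the active variables and give the $j$-th one the value $p_xe^{\sqrt{-1}\,j/m^2}$. All angles are at most $3/m$, and $\log G$ is Lipschitz near $p$. Hence $|PR|\geq G(p)^{m^3}e^{-O(m^2)}$ at this point. Each of the $O(m^2)$ factors of $D$ has modulus at least a positive constant times $m^{-2}$. So $|f|\geq G(p)^{m^3}e^{-O(m^2\log m)}$, which contradicts \eqref{eqn:small} for large $m$.

Thus $f$ has a monomial with fewer than $\eps m$ bad variables. Every monomial of a product is divisible by some monomial of each factor, so $DP$ has such a monomial as well. Let $m_0$ be the number of frozen variables and $\Delta_0$ their Vandermonde polynomial. The part of $E_m$ of lowest degree in the frozen variables is
\[
\pm\,\Delta_0\cdot DP\prod_{u_i\text{ active}}u_i^{m_0}.
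\]
So $E_m$ has a monomial in which the exponent of $x$ is at most $(\sigma_x+2\eps)m^2+m$, with fewer than $\eps m$ exceptional variables $x$. Choose $m'=\lfloor(1-\eps)m\rfloor$ nonexceptional variables in each of the three groups. The polynomial $E_{m'}$ in these variables divides $E_m$. Therefore, it has a monomial that obeys the same bounds without exception. By Proposition \ref{Prop:euler}, zero blocks of size $2m'$ exist as soon as
\[
n_t\geq4(\theta_t+\eps)m^2+2m+2\qquad(t=1,2,3).
\]
Given a large $r$, we take the least allowed $m$ with $2m'\geq r$. The right hand side is then $(\theta_t+\eps)(1-\eps)^{-2}r^2+O(r)$. Since $\eps$ can be arbitrarily small, $\theta$ is admissible.
\end{proof}

To apply the proposition, we need to know where $|H|$ is maximal on a torus. We begin with the case of two equal radii.

\begin{Lem}\label{Lem:equal}
Let $|u|=s>0$ and $|v|=|w|=1$, and put $\tau=|v-w|^2/4\in[0,1]$. There are real numbers $y$ and $c$ with $y^2=1-\tau$ and $|c|\leq1$ such that $H=H(u,v,w)$ satisfies
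\begin{align}
|H|^2&=(s^2-4\tau)^2+16s^2-8ys(s^2-4\tau)c-16\tau s^2c^2,\label{eqn:mod}\\
\sqrt\tau\,|H|&\leq s^2+4\tau.\label{eqn:square}
\end{align}
If $s\leq1$, then $|H|\leq s^2+4=H(\pm s,1,-1)$.
\end{Lem}

\begin{proof}
After multiplying $u,v,w$ by a common number of modulus one, we can assume that $v=e^{i\varphi}$ and $w=e^{-i\varphi}$. With $y=\cos\varphi$, we have $\tau=1-y^2$ and $H=u^2-4yu-4\tau$. Expanding gives \eqref{eqn:mod} with $c=\re(u)/s$. Completing the square in $c$ gives
\[
\tau|H|^2=(s^2+4\tau)^2-\bigl(y(s^2-4\tau)+4\tau sc\bigr)^2,
\]
which proves \eqref{eqn:square}.

Now let $s\leq1$. If $4\sqrt\tau\geq s^2$, the last claim follows from \eqref{eqn:square} because
\[
(s^2+4)\sqrt\tau-(s^2+4\tau)=(1-\sqrt\tau)(4\sqrt\tau-s^2)\geq0.
\]
Otherwise, $0\leq s^2-4\tau\leq s^2$, and \eqref{eqn:mod} gives $|H|^2\leq(s^2+4s)^2\leq(s^2+4)^2$.
\end{proof}

\begin{Lem}\label{Lem:unequal}
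Let $|u|=U$, $|v|=V$, and $|w|=W$ with $0<U\leq V\leq W$. Then $|H(u,v,w)|\leq H(U,V,-W)$.
\end{Lem}

\begin{proof}
We can assume that $w=-W$. For real $t$, we have $H(u,v,-t)=t^2+2(u+v)t+(u-v)^2$. Write
\[
\Gamma(t)=H(U,V,-t)^2-|H(u,v,-t)|^2=c_3t^3+c_2t^2+c_1t+c_0 .
\]
By the parallelogram law, the nonnegative numbers $(U+V)^2-|u+v|^2$ and $|u-v|^2-(U-V)^2$ are equal. Therefore,
\begin{align*}
c_3&=4\bigl(U+V-\re(u+v)\bigr)\geq0,\\
c_2&\geq4\bigl((U+V)^2-|u+v|^2\bigr)-2\bigl(|u-v|^2-(U-V)^2\bigr)\geq0,\\
c_0&=(U-V)^4-|u-v|^4\leq0.
\end{align*}
So $\Gamma(t)/t$ is nondecreasing for $t>0$. Lemma \ref{Lem:equal} with $s=U/V$ shows that $\Gamma(V)\geq0$. Hence $\Gamma(W)\geq0$, and the claim follows because $H(U,V,-W)>0$.
\end{proof}

In Lemma \ref{Lem:equal}, the maximum is attained at both $u=s$ and $u=-s$, but with different logarithmic derivatives:
\begin{equation}\label{eqn:grad}
(h_1,h_2,h_3)(\pm s,1,-1)=\frac{(s^2,\ 2\mp s,\ 2\pm s)}{s^2+4}.
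\end{equation}
By distributing the variables $u_i$ between these two points, we can reach the whole segment that joins the two triples.

\begin{Prop}\label{Prop:admissible}
Let $0<\theta_1\leq\theta_2\leq\theta_3$ and $\theta_1+\theta_2+\theta_3=1$. If $\theta_1\leq1/5$, then $\theta$ is admissible.
\end{Prop}

\begin{proof}
Suppose first that $(\theta_3-\theta_2)^2\leq\theta_1(1-\theta_1)$. Define $s\in(0,1]$ by $\theta_1=s^2/(s^2+4)$, so that $2s/(s^2+4)=\sqrt{\theta_1(1-\theta_1)}$. By Lemma \ref{Lem:equal}, Proposition \ref{Prop:torus} applies to $p=(s,-s,1,-1)$ with any weights $\pi_1,\pi_2$. By \eqref{eqn:grad}, it gives an admissible triple $\theta'$ with sum $1$ and
\[
\theta_1'=\theta_1,\qquad\theta_3'-\theta_2'=(\pi_1-\pi_2)\sqrt{\theta_1(1-\theta_1)}.
\]
The triple $\theta$ is a limit of such triples, so it is admissible.

Now suppose that $(\theta_3-\theta_2)^2>\theta_1(1-\theta_1)$. We take $d=1$ and $p_t=\theta_t(1-2\theta_t)$ for $t=1,2,3$. Then $p_1,p_2>0$ because $\theta_2<1/2$, and
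\[
-p_3-p_2=(\theta_3-\theta_2)^2-\theta_1(1-\theta_1)>0.
\]
In particular, $\theta_3>1/2$, so $p_2-p_1=(\theta_2-\theta_1)(2\theta_3-1)\geq0$. By Lemma \ref{Lem:unequal}, the point $p$ maximizes $|H|$ on its torus. Finally, $p_2+p_3-p_1=(1-2\theta_2)(1-2\theta_3)$, and similarly for the other indices. So the numerator of $h_t(p)$ is $-\theta_t\prod_{j}(1-2\theta_j)$. The three numerators add up to $H(p)$, hence $h_t(p)=\theta_t$. Proposition \ref{Prop:torus} shows that $\theta$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
By Proposition \ref{Prop:subrank}, only the first inequality needs proof. Suppose that it fails for some $\eps\in(0,1)$ along a sequence of formats with $\qgen\to\infty$. Put $N=n_1+n_2+n_3$. After passing to a subsequence, $n_t/N$ converges to a limit $\nu_t$ for each $t$, and $\nu_1\leq1/5$.

If $\nu_1=0$, then Corollary \ref{Cor:explicit} and \eqref{eqn:gen} give $z\geq(1-o(1))\qgen$, a contradiction. If $\nu_1>0$, then $\nu$ is admissible by Proposition \ref{Prop:admissible}. For $r=\lceil(1-\eps)\sqrt N\rceil$, the ratio $n_t/r^2$ tends to $\nu_t/(1-\eps)^2>\nu_t$. So eventually $z\geq r\geq(1-\eps)\qgen$, which is again a contradiction.
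\end{proof}

\section{Nearly Cubic Formats}\label{sec:cubic}
It remains to treat formats in which every side exceeds one fifth of the sum. For these, \eqref{eqn:grad} asks for $s>1$. The points $(\pm s,1,-1)$ are then no longer maximal, because $H(-s,1,1)=s^2+4s>s^2+4$. We repair this by freezing a small fraction of the variables $u_i$. They contribute factors $H(0,v,w)=(v-w)^2$, which vanish at the competing point.

\begin{Thm}\label{Thm:all}
For every $\eps>0$, there is a number $q_0$ such that
\[
\bigl(\sqrt{38/39}-\eps\bigr)\,\qgen\leq z\leq\qmin\leq\qgen
\]
in every format with $\qgen\geq q_0$.
\end{Thm}

The next lemma says that it is enough to freeze one variable in thirteen.

\begin{Lem}\label{Lem:frozen}
Let $|v|=|w|=1$ and $|u|=s$ with $1\leq s^2\leq52/25$. Then
\[
|H(0,v,w)|\cdot|H(u,v,w)|^{12}\leq4(s^2+4)^{12}.
\]
\end{Lem}

\begin{proof}
We use the notation of Lemma \ref{Lem:equal} and put $\omega=|H|/(s^2+4)$. The claim is that $\tau\omega^{12}\leq1$.

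Suppose that $\tau\geq1/5$. By \eqref{eqn:square},
\[
\tau^{1/12}|H|\leq s^2\tau^{-5/12}+4\tau^{7/12}.
\]
The right hand side is convex in $\log\tau$. It equals $s^2+4$ at $\tau=1$. Since $5^5<2^{12}$, its value at $\tau=1/5$ is at most $2s^2+8/5\leq s^2+4$. This proves the claim in this case.

Now suppose that $\tau\leq1/5$, so that $s^2-4\tau>0$. In \eqref{eqn:mod}, we use $-yc\leq|y||c|$ and $c^2\geq2|c|-1$. The resulting upper bound is affine in $|c|$. Evaluating it at $|c|=0$ and $|c|=1$ gives
\[
|H|^2\leq\max\bigl\{(s^2+4\tau)^2+16s^2,\ (s^2-4\tau+4s|y|)^2\bigr\}.
\]
The first term is at most
\[
(s^2+1)^2+16s^2=(s^2+4)^2+10s^2-15\leq\tfrac54(s^2+4)^2.
\]
If it is the larger one, then $\tau\omega^{12}\leq(5/4)^6/5<1$. Otherwise, $|y|\leq1-\tau/2$ gives
\[
\omega\leq\frac{s^2+4s}{s^2+4}-\frac{4+2s}{s^2+4}\,\tau\leq\frac{13}{10}-\tau.
\]
Here we used $s<1.45$, which implies $3s^2-40s+52>0$ and $2s\geq s^2$. On $[0,1]$, the function $\tau(13/10-\tau)^{12}$ is maximal at $\tau=1/10$, where its value is $(6/5)^{12}/10<0.9$.
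\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:all}]
We claim that $\frac{39}{38}\nu$ is admissible whenever $0<\nu_1\leq\nu_2\leq\nu_3$ and $\nu_1+\nu_2+\nu_3=1$. The theorem then follows by the subsequence argument in the proof of Theorem \ref{Thm:sharp}, with $r=\lceil(\sqrt{38/39}-\eps)\sqrt N\rceil$.

If $\nu_1\leq1/5$, the claim follows from Proposition \ref{Prop:admissible}. If $1/5\leq\nu_1\leq11/50$, we apply the same proposition to the triple
\[
\Bigl(\frac15,\ \frac{4\nu_2}{5(1-\nu_1)},\ \frac{4\nu_3}{5(1-\nu_1)}\Bigr),
\]
which is entrywise at most $\frac{40}{39}\nu\leq\frac{39}{38}\nu$.

So let $11/50\leq\nu_1\leq1/3$, and set $\theta=\frac{13}{13-\nu_1}\nu$. Then $\theta\leq\frac{39}{38}\nu$ entrywise, and
\[
\frac15\leq\theta_1\leq\frac{13}{38},\qquad \theta_2+\theta_3=1-\frac{12}{13}\theta_1 .
\]
Define $s>0$ by $\theta_1=s^2/(s^2+4)$, so that $1\leq s^2\leq52/25$. Take $d=3$ and $p=(s,-s,0,1,-1)$, with weights $\pi_1+\pi_2=12/13$ and $\pi_3=1/13$. For $\xi\in\T$, we apply Lemma \ref{Lem:frozen} to whichever of $\xi_1,\xi_2$ gives the larger value of $|H|$. This shows that $F(\xi)\leq F(p)$. By Proposition \ref{Prop:torus} and \eqref{eqn:grad}, we get an admissible triple $\theta'$ with
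\[
\theta_1'=\theta_1,\qquad\theta_2'+\theta_3'=1-\frac{12}{13}\theta_1,\qquad
\theta_3'-\theta_2'=(\pi_1-\pi_2)\sqrt{\theta_1(1-\theta_1)}.
\]
Since
\[
0\leq\theta_3-\theta_2\leq\frac{39}{38}(1-3\nu_1)<0.35<\frac{12}{13}\cdot\frac25\leq\frac{12}{13}\sqrt{\theta_1(1-\theta_1)},
\]
the triple $\theta$ is a limit of such triples. So $\theta$ is admissible, and so is $\frac{39}{38}\nu$.
\end{proof}

\begin{Exm}
In the format $n\times n\times n$, we have $\qgen=\lfloor\sqrt{3n-2}\rfloor$, and $\sqrt{38/13}>1.709$. So for large $n$, every real tensor has a zero block of size at least $1.709\sqrt n$, and all typical subranks lie between $1.709\sqrt n$ and $1.733\sqrt n$. In the formats $n\times2n\times2n$ and $n\times n\times3n$, Theorem \ref{Thm:sharp} shows that all typical subranks are asymptotic to $\sqrt{5n}$.
\end{Exm}

\begin{Rem}\label{Rem:gap}
The loss in Theorem \ref{Thm:all} arises because the frozen variables receive almost none of the degree of $E_m$. By the proof of Theorem \ref{Thm:sharp}, the asymptotic equality \eqref{eqn:sharp} would hold in all formats if every triple with sum $1$ and all entries greater than $1/5$ were admissible. We expect this to be true, but we have not proved it.
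\end{Rem}

\end{document}
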